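\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Dirichlet eigenvalues and the spectral gap of diffusions with jump boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the Dirichlet spectrum of a reversible diffusion says about the process which is restarted from a fixed distribution whenever it hits the boundary. In one dimension, for arbitrary smooth coefficients and arbitrary jump distributions, we describe up to closure all spectra compatible with a given Dirichlet spectrum. We deduce explicit lower and upper bounds for the spectral gap, with sharp leading constants. The upper bound answers the remaining question of Ben-Ari and Pinsky in this dimension. We then show that, apart from the elementary restrictions already known, finite parts of the two spectra can be prescribed independently. In dimension $d\ge2$ this is possible even when all Dirichlet eigenvalues obey fixed two-sided Weyl bounds, so that the one-dimensional estimates have no analogue.
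\end{abstract}
\maketitle

\section{Introduction}
A diffusion with jump boundary moves in a bounded domain $D$ according to an elliptic operator $L$, and is restarted from a fixed distribution $\nu$ each time it reaches $\partial D$. It approaches equilibrium exponentially fast. The exact rate is the spectral gap $\gamma_1(L,\nu)$ of $L$ under a non-local boundary condition \cite{BaP2}, and this eigenvalue problem is not selfadjoint. The Dirichlet eigenvalues $\lambda_0<\lambda_1\le\dots$ of a reversible operator are much more accessible. A central aim of the subject is to find out what they tell us about $\gamma_1$.

For Brownian motion on an interval one has $\gamma_1=\lambda_1$ for every $\nu$ (see \cite{BaP1}, \cite{LLR}, \cite{KW2}). Ben-Ari and Pinsky \cite{BaP1} posed four questions about the general case. The fourth, on continuity in $\nu$, was treated in \cite{KW2}. The first two ask whether the leading eigenvalue is real and whether $\gamma_1>\lambda_0$. Kolb and W\"ubker \cite{KW1} answered both in the negative. Their example is Brownian motion with a large constant drift, restarted at the midpoint of an interval: its gap stops growing with the drift, whereas $\lambda_0$ tends to infinity. Ben-Ari \cite{B} found the exact threshold. Later work concerns basis properties \cite{KK}, multiplicities \cite{YS}, and spectral enclosures for jump distributions close to two special ones \cite{KLPT}. Two basic problems remain.

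\textit{Firstly}, since $\gamma_1>\lambda_0$ is false, which lower bound in terms of the Dirichlet eigenvalues takes its place?

\textit{Secondly}, is there an upper bound for $\gamma_1$ in terms of these eigenvalues? This is Question 3 of \cite{BaP1}, where the opposite sign convention is used.

We solve both problems for all one-dimensional diffusions with smooth coefficients. The bounds involve infinitely many eigenvalues, and they must: we prove that any finite parts of the two spectra which satisfy the obvious restrictions occur together. The decisive quantity is $\sum_k1/\lambda_k$, which is finite only in dimension one. For $d\ge2$ we show that the gap can be any positive number, even if arbitrarily many Dirichlet eigenvalues are fixed and all the others are fixed up to a constant factor.

Several ingredients are classical. The representation of exit times by sums of exponential variables goes back to Kent \cite{Ke}. The mixture form in Theorem \ref{t:structure}(i) is known for finite reversible chains by work of Diaconis and Miclo \cite{DM} and Miclo \cite{Mi}. For the converse we use the isospectral deformations of \cite{PT}. The positivity of traces used in Section \ref{s:upper} is familiar from the inverse eigenvalue problem for nonnegative matrices. Theorem \ref{t:prescribe} is in the spirit of the theorems of Boyle and Handelman \cite{BH} on that problem and of Colin de Verdi\`ere \cite{CdV} on Laplacians, and its proof borrows from the theory of phase-type \cite{OC} and selfdecomposable \cite{SY} distributions.

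\section{Notation and Results}
Let $D\subset\mathbb{R}^d$ be a bounded domain with smooth boundary, and let
\[
L=\frac12\sum_{i,j}a_{ij}\partial_{ij}+\sum_ib_i\partial_i
\]
be uniformly elliptic with coefficients in $C^\infty(\overline D)$. We always assume that $L$ is symmetric with respect to a measure with smooth positive density. For $d=1$ this is automatic. We write $\tau$ for the exit time from $D$, and $\Lambda(L)=(\lambda_k)_{k\ge0}$ for the Dirichlet eigenvalues of $-L$ in increasing order. For a probability measure $\nu$ on $D$, let $\Sigma(L,\nu)$ be the set of $z\in\mathbb{C}\setminus\{0\}$ for which
\[
-Lu=zu\ \text{ in }D,\qquad u|_{\partial D}=\int_Du\,d\nu
\]
has a nonzero solution in $C^2(\overline D)$. The spectral gap is $\gamma_1(L,\nu)=\min\{\Re z\mid z\in\Sigma(L,\nu)\}$. It is known (see \cite{BaP1}, \cite{KLPT}) that
\begin{equation}\label{e:known}
\Sigma(L,\nu)\text{ is invariant under conjugation, lies in }\{\Re z>0\},\text{ and does not meet }(0,\lambda_0].
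\end{equation}

We begin with $D=(0,1)$. A sequence $\Lambda$ is called \emph{admissible} if $\Lambda=\Lambda(L)$ for some $L$ on this interval. It is then strictly increasing and $\lambda_k\sim ck^2$. Put
\[
P_j(z)=\prod_{k<j}\Bigl(1-\frac z{\lambda_k}\Bigr)\quad(0\le j\le\infty),\qquad
M_j(z)=\frac{P_j(z)}{P_\infty(z)}=\prod_{k\ge j}\Bigl(1-\frac z{\lambda_k}\Bigr)^{-1}.
\]
Thus $M_j$ is the moment generating function of a sum of independent exponential times with rates $\lambda_j,\lambda_{j+1},\dots$. Let $\W$ be the set of probability vectors $w=(w_j)_{0\le j<\infty}$ with the $\ell^1$-distance, and let $e_j$ be its vertices. For $w\in\W$ set
\[
M_w=\sum_jw_jM_j,\qquad \chi_w=P_\infty\,(M_w-1),\qquad \gamma(w)=\inf\{\Re z\mid z\neq0,\ \chi_w(z)=0\}.
\]
The function $\chi_w$ is entire. Our first theorem reduces the problem to this explicit family.

\begin{theorem}\label{t:structure}
Let $\Lambda$ be admissible.
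\begin{enumerate}
\item[(i)] If $\Lambda(L)=\Lambda$, then for every $\nu$ there is a unique $w=w(L,\nu)\in\W$ with $\E_\nu e^{z\tau}=M_w(z)$ for $\Re z<\lambda_0$. The set $\Sigma(L,\nu)$ consists of the nonzero zeros of $\chi_w$.
\item[(ii)] For all $n\in\mathbb{N}$ and $\eps>0$ there are an operator $L$ with $\Lambda(L)=\Lambda$ and points $x_0,\dots,x_n$ such that $\|w(L,\delta_{x_j})-e_j\|_1<\eps$ for $j\le n$. In particular the vectors $w(L,\nu)$ with $\Lambda(L)=\Lambda$ are dense in $\W$.
\item[(iii)] The closure of $\{\gamma_1(L,\nu)\mid\Lambda(L)=\Lambda\}$ is the interval with endpoints $\gamma_-(\Lambda)=\inf_\W\gamma$ and $\gamma_+(\Lambda)=\sup_\W\gamma$.
\end{enumerate}
\end{theorem}

So $\gamma_\pm(\Lambda)$ are the best possible bounds in terms of $\Lambda$. To evaluate them we define
\[
\Theta_m(j)=\sum_{k\ge j}\lambda_k^{-m},\qquad\Theta=\Theta_1(0),\qquad
\beta=\beta(\Lambda)=\inf_{j\ge0}\frac{\Theta_2(j)}{\Theta_1(j)^3}.
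\]
Note that $\beta<1/\Theta<\lambda_0$. The correct form of the inequality $\gamma_1>\lambda_0$ is the following.

\begin{theorem}\label{t:lower}
Let $d=1$ and $\Lambda=\Lambda(L)$. For every $\nu$,
\begin{equation}\label{e:lower}
\gamma_1(L,\nu)>\beta(\Lambda),
\end{equation}
and the constant $1$ in front of $\beta$ cannot be increased. Moreover $\gamma_-(\Lambda)\le C\beta(\Lambda)$ with an absolute constant $C$, and $\gamma_-(\Lambda)/\beta(\Lambda)\to2\pi^2$ as $\beta(\Lambda)/\lambda_0\to0$.
\end{theorem}

The next theorem answers Question 3 of \cite{BaP1} for $d=1$.

\begin{theorem}\label{t:upper}
Let $d=1$ and $1\le p\le\infty$, and let $t_p>0$ solve $\sum_{k=0}^pe^{-\lambda_kt_p}=1$.
\begin{enumerate}
\item[(i)] For every $\nu$,
\[
\gamma_1(L,\nu)\le\frac{\log Y+2\log\log Y+2}{t_p},\qquad\text{where }Y=\frac{4e^2\,\Theta}{\lambda_0t_p^2}\ge e^4 .
\]
\item[(ii)] Fix $p<\infty$ and $0<\lambda_0<\dots<\lambda_p$. There is a constant $C$ such that for all large $\theta$ some pair $(L,\nu)$ has these first Dirichlet eigenvalues and satisfies $\Theta\le\theta$ and $\gamma_1(L,\nu)\ge t_p^{-1}\log\theta-C$.
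\end{enumerate}
\end{theorem}

Hence, given $\lambda_0,\dots,\lambda_p$ and the constraint $\Theta\le\theta$, the largest possible gap is asymptotic to $t_p^{-1}\log\theta$.

\begin{Corollary}\label{c:one}
Let $d=1$ and $c_1(k+1)^2\le\lambda_k\le c_2(k+1)^2$ for all $k$. Then, for every $\nu$ and with an absolute constant $C$,
\[
c_1/12<\gamma_1(L,\nu)\le Cc_2\log(2c_2/c_1).
\]
\end{Corollary}

The left inequality uses only the lower bound on $\lambda_k$. For $L=\frac{\sigma^2}2\frac{d^2}{dx^2}+b\frac d{dx}$ with $b^2+\sigma^2b'\ge0$ this bound holds with $c_1=\sigma^2\pi^2/2$. For constant $b$ one also has $\beta\le\sigma^2\pi^2/6$, as is seen by letting $j\to\infty$. Thus the scale $\sigma^2$ of the gap found in \cite{KW1}, which ignores the drift, is visible in the Dirichlet spectrum.

We now allow any dimension. We take $D=(0,1)$ if $d=1$ and $D=\{1<|x|<2\}$ if $d\ge2$.

\begin{theorem}\label{t:prescribe}
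Let $0<\lambda_0^*<\lambda_1^*<\dots$ tend to infinity, and let $n\in\mathbb{N}$ and $R>0$. Let $Z$ be a finite, possibly empty, subset of $\{0<\Re z<R\}\setminus(0,\lambda_0^*]$ which is invariant under conjugation.
\begin{enumerate}
\item[(i)] For every $d\ge1$ there is a pair $(L,\nu)$ with
\[
\lambda_k=\lambda_k^*\quad(0\le k\le n),\qquad\Sigma(L,\nu)\cap\{\Re z\le R\}=Z .
\]
\item[(ii)] If $d\ge2$ and $\lambda_k^*\asymp(k+1)^{2/d}$, one can achieve in addition that $C^{-1}\le\lambda_k/\lambda_k^*\le C$ for all $k$. Here $C$ depends on $d$ and $(\lambda^*_k)$, but not on $n$, $R$ or $Z$.
\end{enumerate}
\end{theorem}

For simple Dirichlet eigenvalues, \eqref{e:known} is therefore the only relation between finite parts of the two spectra. The choice $Z=\{\gamma\pm i\}$ gives the counterpart of Corollary \ref{c:one}.

\begin{Corollary}\label{c:two}
Let $d\ge2$. There are $c_1,c_2>0$ such that for every $\gamma>0$ and every $n$ some pair $(L,\nu)$ satisfies $\gamma_1(L,\nu)=\gamma$, $\lambda_k=(k+1)^{2/d}$ for $k\le n$, and
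\[
c_1(k+1)^{2/d}\le\lambda_k\le c_2(k+1)^{2/d}\quad\text{for all }k.
\]
\end{Corollary}

As $n\to\infty$ the heat traces of these operators converge for every $t>0$, while their gaps are arbitrary. In this sense the answer to Question 3 is negative for $d\ge2$. We do not decide whether the gap is bounded on each class of \emph{exactly} isospectral operators in these dimensions.

\section{Proof of Theorem \ref{t:structure}}
We start with an elementary expansion.

\begin{lemma}\label{l:chain}
Let $\mu_k\in[\lambda_k,\infty]$ for $k\ge0$. Let $J_0=0$, and let $J_{n+1}=J_n+1$ with probability $\lambda_{J_n}/\mu_n$ and $J_{n+1}=J_n$ otherwise. With $J=\lim_nJ_n\le\infty$ we have
\[
\prod_{k\ge0}(1-z/\mu_k)=\E P_J(z).
\]
\end{lemma}
\begin{proof}
Since $J_n\le n$, the ratios $\lambda_{J_n}/\mu_n$ lie in $[0,1]$. The identity
\[
(1-z/\mu)P_j=(1-\lambda_j/\mu)P_j+(\lambda_j/\mu)P_{j+1}
\]
gives $\prod_{k<n}(1-z/\mu_k)=\E P_{J_n}(z)$ by induction. Now let $n\to\infty$, using $|P_j(z)|\le P_\infty(-|z|)$.
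\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}(i)]
Let $\varphi(\cdot,z)$ and $\tilde\varphi(\cdot,z)$ solve $-Lu=zu$ with Cauchy data $(0,1)$ at $0$ and at $1$, respectively. The function $\varphi(x,\cdot)$ is entire of order $1/2$. Its zeros are simple and are the Dirichlet eigenvalues $\mu_k(x)\ge\lambda_k$ on $(0,x)$. The same holds for $\tilde\varphi(x,\cdot)$ and the eigenvalues $\tilde\mu_k(x)\ge\lambda_k$ on $(x,1)$. We have $\E_xe^{z\tau}=\varphi(x,z)/\varphi(1,z)+\tilde\varphi(x,z)/\tilde\varphi(0,z)$, so Hadamard's theorem yields
\begin{equation}\label{e:kent}
P_\infty(z)\,\E_xe^{z\tau}=\pi(x)\prod_k\Bigl(1-\frac z{\mu_k(x)}\Bigr)+(1-\pi(x))\prod_k\Bigl(1-\frac z{\tilde\mu_k(x)}\Bigr),
\end{equation}
where $\pi(x)$ is the probability of leaving through $1$. We apply Lemma \ref{l:chain} and integrate against $\nu$. This gives $\E_\nu e^{z\tau}=w_\infty+\sum_{j<\infty}w_jM_j(z)$ with nonnegative weights of total mass one. Letting $z\to-\infty$ shows $w_\infty=0$. The values of $\sum_jw_jP_j$ at $\lambda_0,\lambda_1,\dots$ determine $w_0,w_1,\dots$ successively. Hence $w$ is unique, and it is affine in $\nu$.

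Let $\psi$ be the solution with Cauchy data $(1,0)$ at $0$. In the basis $\varphi,\psi$ the conditions $u(1)=u(0)$ and $\nu(u)=u(0)$ have the determinant
\[
\varphi(1,z)\bigl(\nu(\psi)-1\bigr)-\bigl(\psi(1,z)-1\bigr)\nu(\varphi).
\]
For $\Re z<\lambda_0$ this equals $\varphi(1,z)(\E_\nu e^{z\tau}-1)=\varphi(1,0)\chi_w(z)$. By analyticity it equals $\varphi(1,0)\chi_w(z)$ for all $z$.
\end{proof}

For the converse we pass to Schr\"odinger operators. By the Liouville transformation an admissible sequence is the Dirichlet spectrum of some $H=-\frac12\frac{d^2}{dx^2}+q$ on an interval $(0,\ell)$, with $q\in C^\infty([0,\ell])$. Conversely, let such an $H$ have $\lambda_0>0$. Let $h_0$ and $h_1$ be solutions of $Hh=0$ which are positive on $(0,\ell)$ and vanish at $0$ and at $\ell$, respectively. For $\eta>0$ put
\begin{equation}\label{e:doob}
h=h_0+\eta h_1,\qquad L=-h^{-1}Hh=\frac12\frac{d^2}{dx^2}+\frac{h'}h\frac d{dx}.
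\end{equation}
Then $-L$ and $H$ have the same Dirichlet eigenvalues on every subinterval. The probability of leaving through $\ell$ is $h_0/h$, which tends to $1$ in $(0,\ell)$ as $\eta\to0$. An affine change of variable brings us back to $(0,1)$.

We need two facts from \cite[Chapters 5 and 6]{PT}. The first is that a single Dirichlet eigenvalue can be moved anywhere between its neighbours, the others being fixed, by an explicit transformation of $q$ which preserves smoothness. Starting from $q=0$ we obtain:
\begin{equation}\label{e:admissible}
\text{if }0<\lambda_0<\lambda_1<\dots\text{ and }\lambda_k=c(k+1)^2\text{ for all large }k,\text{ then }\Lambda\text{ is admissible.}
\end{equation}
To state the second, let $\phi_k$ be orthonormal eigenfunctions of $H$ and put $\Gamma_{kl}(x)=\int_0^x\phi_k\phi_l$. Fix an index $i$ and $t>0$, and let $\vartheta=1+t\Gamma_{ii}$. Then $q-(\log\vartheta)''$ has the same Dirichlet spectrum as $q$, with orthonormal eigenfunctions
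\[
\sqrt{1+t}\,\frac{\phi_i}{\vartheta}\qquad\text{and}\qquad\phi_k-\frac{t\,\Gamma_{ik}}{\vartheta}\,\phi_i\quad(k\ne i).
\]
We call this operation a \emph{push} of the index $i$. It moves the $i$-th eigenfunction towards the left endpoint. The next lemma uses pushes to separate the eigenfunctions in space.

\begin{lemma}\label{l:push}
Given $H$, $n$ and $\eps>0$, finitely many pushes lead to an operator for which there are points $x_0,\dots,x_n\in(0,\ell)$ with
\[
\mu_k(x_j)\le\lambda_k+\eps\quad(k<j),\qquad\sum_{k\ge j}\frac1{\mu_k(x_j)}\le\eps .
\]
\end{lemma}
\begin{proof}
Differentiation in $x$ shows that a push of $i$ replaces $\Gamma_{kl}$ by
\begin{equation}\label{e:gram}
E_kE_l\Bigl(\Gamma_{kl}-\frac{t\,\Gamma_{ik}\Gamma_{il}}{1+t\Gamma_{ii}}\Bigr),\qquad E_i=\sqrt{1+t},\quad E_k=1\ \ (k\neq i).
\end{equation}
Let $G_j(x)=(\Gamma_{kl}(x))_{k,l<j}$. This matrix satisfies $0<G_j(x)\le I$ for $x>0$. Define
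\[
A_j(x)=\sum_{k\ge j}\frac{\Gamma_{kk}(x)}{\lambda_k},\qquad B_j(x)=\operatorname{tr}\bigl(G_j(x)^{-1}-I\bigr).
\]
By \eqref{e:gram} a push of $i<j$ does not increase $A_j$. By the Sherman--Morrison formula it replaces $G_j^{-1}-I$ by $E^{-1}(G_j^{-1}-I)E^{-1}$, where $E=\operatorname{diag}(E_k)$. So it divides the $i$-th diagonal entry of this nonnegative definite matrix by $1+t$ and leaves the other diagonal entries unchanged.

Let $\delta>0$ be small. For $j=n,n-1,\dots,0$ in turn, choose $x_j<\min(1,\ell)$ so small that $A_j(x_j)\le\delta$, and then push the indices $0,\dots,j-1$ until $B_j(x_j/2)\le\delta x_j^2$. Later steps push only indices below $j$. Hence all these inequalities hold for the final operator.

Let $k<j$, and let $u$ be a unit vector in the span of $\phi_0,\dots,\phi_k$. Then
\[
\int_{x_j/2}^\ell u^2\le\operatorname{tr}\bigl(I-G_j(x_j/2)\bigr)\le B_j(x_j/2)\le\delta x_j^2 .
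\]
Let $\xi$ equal $1$ on $[0,x_j/2]$, vanish on $[x_j,\ell]$, and be affine in between. The function $\xi u$ has squared norm at least $1-\delta$, and its energy is
\[
\langle\xi^2u,Hu\rangle+\tfrac12\int(\xi')^2u^2\le\lambda_k+\lambda_k\sqrt\delta+2\delta .
\]
The min-max principle gives $\mu_k(x_j)\le\lambda_k+O(\sqrt\delta)$. Finally, the Green function of $(0,x_j)$ is at most that of $(0,\ell)$. Integrating both over the diagonal of $(0,x_j)^2$ gives
\[
\sum_k\frac1{\mu_k(x_j)}\le\sum_k\frac{\Gamma_{kk}(x_j)}{\lambda_k}\le\sum_{k<j}\frac1{\lambda_k}+\delta .
\]
Therefore $\sum_{k\ge j}1/\mu_k(x_j)=O(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}(ii) and (iii)]
Take $H$ from Lemma \ref{l:push} and $L$ from \eqref{e:doob}. By \eqref{e:kent} and Lemma \ref{l:chain}, the $j$-th coordinate of $w(L,\delta_{x_j})$ is at least
\[
\frac{h_0(x_j)}{h(x_j)}\prod_{k<j}\frac{\lambda_k}{\mu_k(x_j)}\prod_{k\ge j}\Bigl(1-\frac{\lambda_j}{\mu_k(x_j)}\Bigr).
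\]
This is close to $1$ if first $\eps$ and then $\eta$ is small. Since $w(L,\nu)$ is affine in $\nu$, part (ii) follows.

For (iii) it suffices to show that $\gamma$ is continuous on the convex set $\W$; its boundedness is proved in Section \ref{s:upper}. In a half-plane $\Re z\le R$ the functions $M_j$ are bounded uniformly in $j$ for large $|z|$, and each of them tends to $0$ at infinity. So for $w'$ near $w$ the zeros of $\chi_{w'}$ in this half-plane lie in a fixed disc. Moreover $\chi_{w'}\to\chi_w$ locally uniformly as $w'\to w$, and $0$ is a simple zero. Hurwitz's theorem gives the continuity.
\end{proof}

\section{Proof of Theorem \ref{t:lower} and Theorem \ref{t:upper}(i)}
By Theorem \ref{t:structure} we may work with $\chi_w$ for an arbitrary $w\in\W$. We have $|M_w(z)|<1$ if $\Re z\le0$ and $z\ne0$, and $M_w(z)>1$ if $0<z<\lambda_0$. So $\chi_w$ does not vanish at these points. We will also use the identity
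\begin{equation}\label{e:telescope}
M_k-M_{k+1}=\frac z{\lambda_k}M_k .
\end{equation}

\subsection{Lower Bound on $\gamma_1(L,\nu)$}
The following lemma says that a non-real zero forces one of the products $M_j$ to turn through a large angle with little loss of modulus.

\begin{lemma}\label{l:turn}
Let $\chi_w(z)=0$, where $z=\alpha(1+i\omega)$ with $0<\alpha<\lambda_0$ and $\omega>0$. Put $x_k=\alpha/\lambda_k$. There is an index $j$ such that
\begin{gather}
\phi:=\sum_{k\ge j}\arctan\frac{\omega x_k}{1-x_k}>\pi,\qquad\Re M_j(z)-\omega^{-1}\Im M_j(z)\ge1,\label{e:angle}\\
\prod_{k\ge j}\bigl((1-x_k)^2+\omega^2x_k^2\bigr)\le1+\omega^{-2}.\label{e:modulus}
\end{gather}
\end{lemma}
\begin{proof}
Since $\sum_jw_j(M_j(z)-1)/z=0$, some $j$ satisfies $\Im[(M_j(z)-1)/z]\le0$. This is the second inequality in \eqref{e:angle}. It implies $|M_j(z)|^2(1+\omega^{-2})\ge1$, which is \eqref{e:modulus}. By \eqref{e:telescope} we have $(M_j-1)/z=\sum_{k\ge j}M_k/\lambda_k$. The arguments of the $M_k$ decrease strictly from $\phi$ to $0$. If $\phi\le\pi$, the sum would have positive imaginary part.
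\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
In the notation of the lemma let $s=\sum_{k\ge j}x_k$. The definition of $\beta$ gives
\begin{equation}\label{e:beta}
\sum_{k\ge j}x_k^2\ge\frac\beta\alpha\,s^3 .
\end{equation}

Suppose that there is a zero with $0<\alpha\le\beta$. Then $s^3\le x_js$, so $\sum_{k>j}x_k\le\sqrt{x_j}-x_j\le\frac14$. Now \eqref{e:angle} gives $\pi<\frac\pi2+\frac\omega3$, whence $\omega>4.7$. From \eqref{e:modulus} we get $\frac9{16}\omega^2x_j^2\le1+\omega^{-2}<1.05$. Thus $\omega^2x_k^2<1.9$ and $x_k<0.3$ for all $k\ge j$, and \eqref{e:angle} improves to $\omega s>0.7\pi$. In this range
\[
\log\bigl((1-x)^2+\omega^2x^2\bigr)\ge2\log(1-x)+\log(1+\omega^2x^2)\ge-2.4\,x+0.54\,\omega^2x^2 .
\]
By \eqref{e:beta} the logarithm of the product in \eqref{e:modulus} is therefore at least
\[
s\bigl(-2.4+0.54\,(0.7\pi)^2\bigr)>0.2\,s>0.4/\omega>\omega^{-2}.
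\]
This contradiction proves \eqref{e:lower}. Since $\chi_{e_1}(\lambda_0)=0$, we always have $\gamma_-\le\lambda_0$. If $\lambda_0\to0$ while the other eigenvalues are fixed, then $\beta/\lambda_0\to1$. Hence the constant in \eqref{e:lower} is optimal.

Now let $\beta/\lambda_0\to0$. From $\beta\le\Theta_2(0)/\Theta^3\le1/(\lambda_0\Theta^2)$ we get $\beta\Theta\le\sqrt{\beta/\lambda_0}\to0$. Consider a zero with $0<\alpha\le2\pi^2\beta$. Then $s\le\alpha\Theta\to0$ and $\omega s\ge(1-s)\phi$, so $\omega^{-2}=O(s^2)$. Thus \eqref{e:modulus} gives
\[
\sum_{k\ge j}\log(1+\omega^2x_k^2)\le(2+o(1))s,\qquad\text{and so}\qquad\omega^2\sum_{k\ge j}x_k^2\le(2+o(1))s .
\]
As $|M_j(z)|\le1+o(1)$, the inequalities \eqref{e:angle} force $\cos\phi\to1$ and $\phi\ge2\pi-o(1)$. By \eqref{e:beta},
\[
\frac\beta\alpha\le\frac{2+o(1)}{(\omega s)^2}\le\frac{1+o(1)}{2\pi^2}.
\]

For the opposite bound choose $j$ with $\Theta_2(j)/\Theta_1(j)^3=(1+o(1))\beta$. Then $\eta:=\Theta_2(j)/\Theta_1(j)^2\le(1+o(1))\beta\Theta\to0$, and for $|\zeta|\le7$,
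\[
\log M_j\bigl(\zeta/\Theta_1(j)\bigr)=\zeta+\tfrac12\eta\zeta^2+O(\eta^{3/2}).
\]
By Rouch\'e's theorem this function takes the value $2\pi i$ at a point $\zeta=2\pi i+2\pi^2\eta+O(\eta^{3/2})$. Hence $\gamma(e_j)\le(2\pi^2+o(1))\beta$, and $\gamma_-/\beta\to2\pi^2$ is proved. Together with $\gamma_-\le\lambda_0$ this gives $\gamma_-\le C\beta$ in all cases.
\end{proof}

\subsection{Upper Bound on $\gamma_1(L,\nu)$}\label{s:upper}
Jumps can only increase the trace of the semigroup. So the eigenvalues of the jump process must account for the whole Dirichlet heat trace, and the eigenvalue $0$ alone cannot do this before the time $t_p$.

\begin{proof}[Proof of Theorem \ref{t:upper}(i)]
Let $\tau$ be a random variable with $\E e^{z\tau}=M_w(z)$. Since $|\chi_w(z)|\le2P_\infty(-|z|)$, the order of $\chi_w$ is at most $1/2$. Hence
\[
\chi_w(z)=z\,\E\tau\prod_l(1-z/z_l),\qquad\sum_l|z_l|^{-1}<\infty .
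\]
The coefficient of $z^2$ gives $\sum_l1/z_l=\Theta-\E\tau^2/(2\E\tau)\le\Theta$. For any finite $\gamma$ with $0<\gamma\le\gamma(w)$ we therefore have
\begin{equation}\label{e:squares}
\sum_l|z_l|^{-2}\le\gamma^{-1}\sum_l\Re(1/z_l)\le\Theta/\gamma .
\end{equation}
For $s>0$ the logarithmic derivative of $1-M_w(-s)$ is
\[
\frac1s+\sum_l\frac1{s+z_l}-\sum_k\frac1{s+\lambda_k}=\E[\tau e^{-s\tau}]\sum_{n\ge0}(\E e^{-s\tau})^n .
\]
The right-hand side is the Laplace transform of a positive measure. Its distribution function is
\[
t+\sum_l\frac{1-e^{-z_lt}}{z_l}-\sum_k\frac{1-e^{-\lambda_kt}}{\lambda_k}.
\]
Integrating by parts we obtain, for every Lipschitz probability density $\kappa$ with compact support in $(0,\infty)$,
\begin{equation}\label{e:trace}
\sum_k\int\kappa(t)e^{-\lambda_kt}\,dt-1\le\sum_l\int\kappa(t)e^{-z_lt}\,dt .
\end{equation}

We may assume $x:=\gamma t_p>2$. Let $\delta=1/\gamma$, and let $\kappa$ be the symmetric triangular density on $[t_p-2\delta,t_p]$. By Jensen's inequality the left side of \eqref{e:trace} is at least $e^{\lambda_0\delta}-1\ge\lambda_0/\gamma$. The terms on the right satisfy
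\[
\Bigl|e^{-z_l(t_p-2\delta)}\Bigl(\frac{1-e^{-z_l\delta}}{z_l\delta}\Bigr)^2\Bigr|\le\frac{4e^2\gamma^2e^{-x}}{|z_l|^2}.
\]
With \eqref{e:squares} this yields $e^x\le Yx^2$.

The inequality $e^{-u}\le4e^{-2}u^{-2}$ gives $1=\sum_{k\le p}e^{-\lambda_kt_p}\le e^{-4}Y$. So $y=\log Y\ge4$, and $x_0=y+2\log y+2$ satisfies $x_0\le ey$. This means $e^{x_0}\ge Yx_0^2$. As $e^x/x^2$ increases for $x\ge2$, we conclude that $x\le x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
For every $n\ge1$ the Cauchy--Schwarz inequality gives $\Theta_1(j)\le\sqrt{n\Theta_2(j)}+1/(c_1n)$. Take $n=\lceil3/(c_1\Theta_1(j))\rceil$, which is at most $5/(c_1\Theta_1(j))$. This shows $\beta\ge4c_1/45>c_1/12$. For the upper bound take $p=1$ in Theorem \ref{t:upper}(i), and note that $t_1\ge(\log2)/(4c_2)$ and $Y\le C(c_2/c_1)^2$.
\end{proof}

\section{Proof of Theorem \ref{t:prescribe} and Theorem \ref{t:upper}(ii)}
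A sum of many short exponential times is almost deterministic, like the passage time of a diffusion with large drift. If the high eigenvalues supply a long delay of this kind, the jump distribution can imitate almost any exit law. We first make this precise and then construct suitable laws.

Fix $0<\lambda_0<\dots<\lambda_p<R$. Put $P=P_{p+1}$ and $N_i=P_i/P$ for $0\le i\le p$, and let
\[
\|F\|=\sup_{\Re z\le R}\frac{|P(z)F(z)|}{(1+|z|)^{p+1}} .
\]
If $\lambda_{p+1}>R$, the zeros of $\chi_w$ in $\{\Re z\le R\}$ are those of $P(M_w-1)$. We will use Rouch\'e's theorem in the following form.

\smallskip
\noindent(R) \emph{Let $PM$ and $PF$ be holomorphic near $\{\Re z\le R\}$. Suppose that $M(z)\to0$ at infinity in this half-plane and that $P(M-1)\ne0$ on its boundary. If $\|F-M\|$ is small enough, depending on $M$, then $P(F-1)$ and $P(M-1)$ have the same number of zeros in the closed half-plane.}

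\subsection{Construction of the Diffusion}
We call a probability density $f$ on $[0,\infty)$ \emph{regular} if it is locally of bounded variation and
\[
f(t)=\sum_{k=0}^pc_ke^{-\lambda_kt}+f_r(t),\qquad c_0>0,\qquad f_r(t)=O(e^{-\sigma t})\text{ for every }\sigma .
\]
Its transform $\hat f(z)=\int_0^\infty e^{zt}f(t)\,dt$ extends meromorphically, and $P\hat f$ is entire. Let $m_T$ be the integral of $f-f_r\mathbf{1}_{(T,\infty)}$, and let $\hat f_T$ be the transform of $(f-f_r\mathbf{1}_{(T,\infty)})/m_T$. Then
\begin{equation}\label{e:trunc}
\bigl|m_T(\hat f_T-1)-(\hat f-1)\bigr|\le2\int_T^\infty e^{Rt}|f_r(t)|\,dt\qquad(\Re z\le R).
\end{equation}
In particular $\|\hat f_T-\hat f\|\to0$ as $T\to\infty$.

The $N_i$ form a basis of the span of the functions $(\lambda_k-z)^{-1}$, $k\le p$. Lemma \ref{l:chain}, applied to $\prod_{k=1}^p(1-z/\lambda_k)$, shows that $(\lambda_0-z)^{-1}$ has strictly positive coordinates in this basis. Since $c_0>0$, there is $T_0(f)$ such that for $T\ge T_0(f)$,
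\begin{equation}\label{e:model}
\hat f_T(z)=\int_0^Tg(t)e^{zt}\,dt+e^{zT}\sum_{i=0}^pb_iN_i(z),\qquad g=f/m_T\ge0,\quad b_i\ge0 .
\end{equation}

We say that a sequence of admissible spectra $\Lambda^{(m)}$ \emph{provides the delay $T$} if each of them begins with $\lambda_0,\dots,\lambda_p$, has $\lambda^{(m)}_{p+1}>R$, and if
\[
\liminf_{m\to\infty}\sum_{k:\,\lambda_k^{(m)}>A}\frac1{\lambda_k^{(m)}}>T\qquad\text{for every }A .
\]
Here is an example. Start with a finite increasing list of this form, append $\lceil(T+1)m\rceil$ distinct points of $[m,m+1]$, and continue with $\lambda_k=m(k+1)^2$. For large $m$ the result is admissible by \eqref{e:admissible}, and the reciprocals of the added terms sum to $T+1+o(1)$. We call this the \emph{standard extension} of the list.

\begin{lemma}\label{l:realize}
Let $f^1,\dots,f^r$ be regular, let $T\ge\max_lT_0(f^l)$, and let $\Lambda^{(m)}$ provide the delay $T$. Then there are operators $L_m$ with $\Lambda(L_m)=\Lambda^{(m)}$ and jump distributions $\nu_m^l$ such that
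\[
\bigl\|M_{w(L_m,\nu_m^l)}-\hat f^l_T\bigr\|\to0\qquad(m\to\infty,\ 1\le l\le r).
\]
\end{lemma}
\begin{proof}
We suppress $m$ and $l$ and write $\theta_j=\Theta_1(j)$. Let $J$ be the least index with $\theta_J\le T$. By assumption $\lambda_{J-1}\to\infty$, so $\theta_J\to T$ and eventually $J>p$. With $g$ and $b_i$ from \eqref{e:model} put
\[
F=\sum_{j\ge J}\frac{g(\theta_j)}{\lambda_j}M_j+M_J\sum_{i=0}^pb_iN_i .
\]
For bounded $z$ and $j\ge J$ we have $\log M_j(z)=\theta_jz+O(T/\lambda_J)$. The first sum is thus asymptotic to a Riemann sum, and $PF\to P\hat f_T$ locally uniformly.

For $\Re z\le R$ and $j\ge J$ we have $|M_j(z)|\le M_J(R)\le C$. Summation by parts, using \eqref{e:telescope} and the bounded variation of $g$, gives $|F(z)|\le C/|z|$ for large $|z|$ in the half-plane, uniformly in $m$. The function $\hat f_T$ obeys the same bound. Therefore $\|F-\hat f_T\|\to0$ and $F(0)\to1$.

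The function $P_\infty M_JN_i$ is the product of $1-z/\lambda_k$ over a subset of $\{0,\dots,J-1\}$. By Lemma \ref{l:chain} it is a convex combination of the $P_j$. Hence $F/F(0)=M_w$ for some $w\in\W$. For fixed $m$ we have $\sup_j\|M_j\|<\infty$. So Theorem \ref{t:structure}(ii) yields one operator $L_m$ for which each of the $r$ functions $M_w$ is approximated within $1/m$.
\end{proof}

\subsection{Construction of the Exit Law}
We now need densities for which the solutions of $\hat f(z)=1$ are known exactly. The positivity argument in the next lemma is the usual one for selfdecomposable laws, compare \cite{SY}.

\begin{lemma}\label{l:law}
Let $A\subset(0,\infty)$ and $Z\subset\{\Re z>0\}$ be finite sets, with $Z$ invariant under conjugation. Let $\psi:[0,\infty)\to(0,1]$ be continuous and nonincreasing, and suppose that for some $t_1>0$ and $h_0\ge0$,
\[
\psi(t)=1-h_0t\quad(t\le t_1),\qquad\psi(t)=\sum_{a\in A}e^{-at}-\sum_{\zeta\in Z}e^{-\zeta t}\quad(t\ge t_1).
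\]
Then there is a locally Lipschitz probability density $f$, strictly positive if $h_0>0$, such that
\begin{equation}\label{e:factor}
\hat f(z)-1=z\,\frac{\prod_{\zeta\in Z}(\zeta-z)}{\prod_{a\in A}(a-z)}\,e^{G(z)},
\end{equation}
where $G$ is entire and real on the real axis. Put $c_a=\lim_{z\to a}(a-z)\hat f(z)$. There is a constant $C$ such that for all $\sigma\ge C$,
\begin{equation}\label{e:bounds}
\Bigl|f(t)-\sum_{a\in A}c_ae^{-at}\Bigr|\le\exp\bigl(Ce^{\sigma t_1}-\sigma t\bigr),\qquad
|\hat f(z)-1|\ge\exp\bigl(-Ce^{\sigma t_1}\bigr)\quad(\Re z=\sigma).
\end{equation}
\end{lemma}
\begin{proof}
The function $h(t)=(1-\psi(t))/t$ is bounded and Lipschitz. Put
\[
f=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}h^{*n},\qquad S(t)=1-\int_0^tf .
\]
For $\Re z<0$ we have $\hat f=1-e^{-\hat h}$ and $\hat S=-e^{-\hat h}/z$. Thus $\hat S'=\hat\psi\hat S$, that is, $tS=\psi*S$. This equation shows that $S$ has no first zero, so $S>0$. Differentiating it gives $tf=(-\psi')*S\ge0$. If $h_0>0$ the inequality is strict for $t>0$, and $f(0)=h_0$. The mass of $f$ is one because $\hat h(z)\to\infty$ as $z\uparrow0$.

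In terms of the exponential integral $E_1$,
\[
\hat h(z)=h_0\frac{e^{zt_1}-1}z+E_1(-t_1z)-\sum_{a\in A}E_1\bigl(t_1(a-z)\bigr)+\sum_{\zeta\in Z}E_1\bigl(t_1(\zeta-z)\bigr).
\]
Since $E_1(u)+\log u$ is entire, \eqref{e:factor} follows. We also have $E_1(u)=u^{-1}e^{-u}(1+O(1/|u|))$ as $u\to\infty$ with $|\arg u|\le\pi$. The terms of order $e^{zt_1}/z$ cancel because $\psi$ is continuous at $t_1$. So for $\sigma\ge0$, $\Re z\le\sigma$ and $|z|\ge C$,
\[
\hat h(z)=-h_0/z+O\bigl(e^{\sigma t_1}|z|^{-2}\bigr),\qquad|\hat f(z)+h_0/z|\le\exp\bigl(Ce^{\sigma t_1}\bigr)|z|^{-2}.
\]
The first estimate gives the second bound in \eqref{e:bounds}. The first bound follows by moving the contour in the inversion formula for $f-h_0$ from $\Re z=-1$ to $\Re z=\sigma$.
\end{proof}

Lemma \ref{l:law} cannot directly produce zeros to the left of the first pole, since $\psi$ would change sign. We therefore add an auxiliary pole near $0$ and remove it afterwards, very slowly. The tool is Dickman's function $\rho$, defined by $\rho=1$ on $[0,1]$ and $t\rho'(t)=-\rho(t-1)$ for $t>1$. It is positive and nonincreasing, it decays faster than any exponential, and
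\begin{equation}\label{e:dickman}
\hat\rho(z)=\hat\rho(0)\exp\Bigl(\int_0^z\frac{e^v-1}v\,dv\Bigr),\qquad-\frac{\rho'(t)}{\rho(t)}\sim\log t\quad(t\to\infty);
\end{equation}
see \cite[Chapter III.5]{T}.

\begin{lemma}\label{l:zeros}
Let $Z\subset\{\Re z>0\}\setminus(0,\lambda_0]$ be finite and invariant under conjugation. There is a regular density $f$, with $f(t)\ge ce^{-\lambda_0t}$ for some $c>0$, such that $P(\hat f-1)$ has simple zeros at the points of $Z\cup\{0\}$ and no other zeros.
\end{lemma}
\begin{proof}
Choose $\eps>0$ smaller than $\lambda_0$ and than the real part of every point of $Z$. Apply Lemma \ref{l:law} with $A=\{\eps,\lambda_0,\dots,\lambda_p\}$ and $t_1$ large. This is possible, with $h_0>0$, because the term $e^{-\eps t}$ dominates. Call the resulting density $f_\circ$. The polynomial $\prod_Z(\zeta-z)$ is positive on $[0,\lambda_0]$. So \eqref{e:factor} and \eqref{e:bounds} give $\hat f_\circ<1$ on $(\eps,\lambda_0)$ and
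\[
e^{\eps t}f_\circ(t)=a_0-a_1e^{-bt}+q(t),\qquad b=\lambda_0-\eps,\quad a_0,a_1>0,\quad|q(t)|\le Ce^{-(b+\delta)t},
\]
for some $\delta>0$.

For $\ell>0$ put $\rho_\ell(t)=\rho(t/\ell)$, $\pi_\ell=-\rho_\ell'$ and $r_\ell=\pi_\ell/\rho_\ell$. Then $\pi_\ell$ is a probability density on $[\ell,\infty)$, which we take right-continuous. Define
\[
\kappa(t)=e^{-\eps t}\pi_\ell(t),\qquad f=f_\circ+\kappa-f_\circ*\kappa,\qquad\text{so that}\qquad1-\hat f=(1-\hat f_\circ)(1-\hat\kappa).
\]
By \eqref{e:dickman} the entire function $1-\hat\kappa(z)=(\eps-z)\hat\rho_\ell(z-\eps)$ has a simple zero at $\eps$ and no other zero. Hence $P(\hat f-1)$ has the required zeros and $\int f=1$. Moreover $f$ has the asymptotic form of a regular density, with $c_0=a_1(\hat\kappa(\lambda_0)-1)>0$. On $[0,\ell)$ we have $f=f_\circ>0$, and $f$ is continuous on $[\ell,\infty)$. It remains to show that $f>0$ on $[\ell,\infty)$ when $\ell$ is large.

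Suppose not. Then there is a sequence $\ell\to\infty$, and points $t=t(\ell)\ge\ell$, with $f(t)\le0$. Passing to a subsequence we may assume $\ell^{-1}\log(t/\ell)\to\alpha\in[0,\infty]$. By \eqref{e:dickman},
\[
r_\ell(t-u)\to\alpha\ \text{ uniformly for bounded }u,\qquad\limsup\,\sup_{[0,t]}r_\ell\le\alpha .
\]
Put $I=\int_0^te^{-bu}\pi_\ell(t-u)\,du$. Then
\begin{equation}\label{e:five}
e^{\eps t}f(t)=a_0\rho_\ell(t)+\pi_\ell(t)+a_1I-(q*\pi_\ell)(t)+O(e^{-bt}).
\end{equation}

\emph{First case: $\alpha<b$.} Eventually $r_\ell\le b'$ on $[0,t]$ for some $b'<b$. Thus $\rho_\ell(t)\ge e^{-b't}$, and the ratio $\pi_\ell(t-u)/\rho_\ell(t)$ is at most $b'e^{b'u}$ and tends to $\alpha e^{\alpha u}$. By dominated convergence, \eqref{e:five} divided by $\rho_\ell(t)$ tends to
\[
a_0+\alpha+\frac{a_1\alpha}{b-\alpha}-\alpha\hat q(\alpha).
\]
This equals $a_0$ if $\alpha=0$ and $\alpha\bigl(1-\hat f_\circ(\eps+\alpha)\bigr)$ otherwise. It is positive, which is a contradiction.

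\emph{Second case: $\alpha\ge b$.} For fixed $U>0$, Fatou's lemma gives
\[
\liminf\frac I{\rho_\ell(t-U)}\ge\int_U^\infty e^{-bu}\,b\,e^{b(u-U)}\,du=\infty .
\]
Since $|(q*\pi_\ell)(t)|\le C\rho_\ell(t-U)+Ce^{-\delta U}I$ and $U$ is arbitrary, we get $(q*\pi_\ell)(t)=o(I)$. Also $e^{bt}I\ge e^{b\ell}(1-\rho(t/\ell))\to\infty$. So both error terms in \eqref{e:five} are $o(I)$, and again $f(t)>0$.
\end{proof}

\subsection{Completion of the Proofs}
\begin{proof}[Proof of Theorem \ref{t:upper}(ii)]
Apply Lemma \ref{l:law} with $A=\{\lambda_0,\dots,\lambda_p\}$, $Z=\emptyset$ and
\[
\psi(t)=\min\Bigl(1,\sum_{k\le p}e^{-\lambda_kt}\Bigr),
\]
so that $t_1$ in that lemma is our $t_p$. The density $f$ is regular, and $0$ is the only zero of $P(\hat f-1)$. Let $R$ be large. By \eqref{e:bounds} with $\sigma=R+1$, the right side of \eqref{e:trunc} is at most $\exp(Ce^{Rt_p}-T)$. On the line $\Re z=R$ we have $|\hat f-1|\ge\exp(-Ce^{Rt_p})$.

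Take $T=C'e^{Rt_p}$ with a large constant $C'$ independent of $R$. Rouch\'e's theorem on large half-discs shows that $0$ is the only zero of $P(\hat f_T-1)$ with $\Re z\le R$. Now apply Lemma \ref{l:realize} to the standard extension of $\lambda_0,\dots,\lambda_p$, and use (R). We obtain $(L,\nu)$ with $\gamma_1(L,\nu)>R$ and $\Theta\le\sum_{k\le p}1/\lambda_k+T+2\le C''e^{Rt_p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prescribe}]
Enlarging $R$ and $n$, we may assume $\lambda_p^*<R<\lambda_{p+1}^*$ for some $0\le p<n$. We write $\lambda_k=\lambda_k^*$ for $k\le p$.

\emph{Step 1: there is $T$ such that, whenever $\Lambda^{(m)}$ provides the delay $T$ and $m$ is large, some one-dimensional pair $(L,\nu)$ has $\Lambda(L)=\Lambda^{(m)}$ and $\Sigma(L,\nu)\cap\{\Re z\le R\}=Z$.}

Take $f$ from Lemma \ref{l:zeros}. By (R) there is $\eta>0$ such that $P(M_w-1)$ has exactly $|Z|+1$ zeros in the half-plane whenever $\|M_w-\hat f\|<\eta$. One of them is $0$. It therefore suffices to achieve in addition that
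\[
\Phi(M_w):=\bigl(P(\zeta)(M_w(\zeta)-1)\bigr)_{\zeta\in Z}=0 .
\]
The affine map $\Phi$ is continuous for $\|\cdot\|$ and takes values in the real vector space $V$ of conjugation symmetric vectors in $\mathbb{C}^Z$.

Consider real perturbations $v=v_0+\sum_{k=1}^pd_ke^{-\lambda_kt}$ with $v_0\in C_c^\infty((0,\infty))$ and $\int v=0$. The map $v\mapsto(P(\zeta)\hat v(\zeta))_{\zeta\in Z}$ is onto $V$. Indeed, the $d_k$ determine the coordinates at those $\zeta$ which equal some $\lambda_k$. The remaining coordinates and the integral can then be adjusted by $v_0$, because distinct exponentials are linearly independent.

Adding a small multiple of $v$ to $f$ gives a regular density. So there are regular densities $f^1,\dots,f^r$ with $\|\hat f^l-\hat f\|<\eta$ such that $0$ is interior to the convex hull of the $\Phi(\hat f^l)$. Both properties are stable under small perturbations. They hold for the $\hat f^l_T$ if $T$ is large, and then for the functions $M_{w(L_m,\nu^l_m)}$ of Lemma \ref{l:realize} if $m$ is large. A suitable convex combination $\nu$ of the $\nu_m^l$ has the required properties.

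\emph{Step 2: part (i).} For $d=1$ apply Step 1 to the standard extension of $\lambda_0^*,\dots,\lambda_n^*$. For $d\ge2$ let $(L_1,\nu_1)$ be such a one-dimensional pair, acting in the variable $|x|-1$. In polar coordinates set
\begin{equation}\label{e:shell}
L=L_1+\lambda_n^*\,\Delta_{S^{d-1}},\qquad\nu=\nu_1\otimes(\text{uniform distribution on }S^{d-1}).
\end{equation}
This operator is smooth, uniformly elliptic and reversible. Its Dirichlet eigenvalues are the sums of those of $-L_1$ and those of $-\lambda_n^*\Delta_{S^{d-1}}$, and the non-radial ones exceed $\lambda_n^*>R$. If $u$ is an eigenfunction for $(L,\nu)$, its spherical mean $\bar u$ solves the problem for $(L_1,\nu_1)$, and $u-\bar u$ solves the Dirichlet problem. For $\Re z\le R$ this forces $u=\bar u$. Conversely, every eigenfunction for $(L_1,\nu_1)$ is a radial eigenfunction for $(L,\nu)$. This proves (i).

\emph{Step 3: part (ii).} Let $\Lambda^{(n)}$ consist of $\lambda_0^*,\dots,\lambda_n^*$, followed by $\lambda_n^*(k+1)^2/(n+1)^2$ for $k>n$. These sequences are admissible by \eqref{e:admissible}. Since $d\ge2$, we have $\sum_k1/\lambda_k^*=\infty$, so they provide every delay. For large $n$ take $(L_1,\nu_1)$ from Step 1, and define $(L,\nu)$ by \eqref{e:shell}.

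Let $\mathcal N$, $\mathcal N_1$ and $\mathcal N_2$ be the eigenvalue counting functions of $-L$, $-L_1$ and $-\lambda_n^*\Delta_{S^{d-1}}$. For $\lambda\ge\lambda_n^*$,
\[
\mathcal N_1(\lambda)\asymp(n+1)(\lambda/\lambda_n^*)^{1/2},\qquad\mathcal N_2(\lambda)\asymp(\lambda/\lambda_n^*)^{(d-1)/2},
\]
and
\[
\max\bigl(n+1,\ \mathcal N_1(\lambda/2)\,\mathcal N_2(\lambda/2)\bigr)\le\mathcal N(\lambda)\le\mathcal N_1(\lambda)\,\mathcal N_2(\lambda).
\]
Hence $\mathcal N(\lambda)\asymp(n+1)(\lambda/\lambda_n^*)^{d/2}\asymp\lambda^{d/2}$ in this range, with constants depending only on $d$ and $(\lambda_k^*)$. The eigenvalues up to $\lambda_n^*$ are exactly $\lambda_0^*,\dots,\lambda_n^*$. Thus $\lambda_k\asymp\lambda_k^*$ for all $k$, uniformly in $n$, $R$ and $Z$.
\end{proof}

\end{document}
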